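\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}
\def\mc{{\mathbb{C}}}
\def\mf{{\mathbb{F}}}
\def\GL{{\mathrm{GL}}}
\def\SL{{\mathrm{SL}}}
\def\End{{\mathrm{End}}}
\def\Aff{{\mathrm{Aff}}}
\def\irr{{\mathrm{irr}}}
\def\eps{\varepsilon}

\begin{document}
\title{The number of variables in typical separating invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a linear algebraic group and let $V,W$ be $G$--modules, with $n=\dim(V)$. Separating invariants of $W\oplus V^m$ are known to need at most $n+1$ variables of type $V$. We prove that for irreducible $V$, in every characteristic, $O(\log n\log\log n)$ variables suffice. This is the exact order of growth if the characteristic is positive and $G^\circ$ is not solvable; otherwise the number is bounded. For arbitrary $V$ there is a bound depending only on $G$ if and only if $G^\circ$ is a torus, or the characteristic is zero and the unipotent radical has dimension at most one. For every other group the growth is linear in $n$.
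\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a group $G$ acts linearly on finite dimensional vector spaces $V$ and $W$ over a field $k$. For points $x,y$ of a $G$--module we write $x\sim y$ if every polynomial invariant takes the same value at $x$ and $y$; otherwise $x$ and $y$ are {\it separated}. Given $x=(w,v_1,\ldots,v_m)\in W\oplus V^m$ and $I\subseteq\{1,\ldots,m\}$, put $x_I=(w,(v_i)_{i\in I})\in W\oplus V^I$.

\begin{definition}
Let $\sigma(G,W,V)$ be the least $d\geq 0$ with the following property: for all $m$ and all $x,y\in W\oplus V^m$, if $x_I\sim y_I$ whenever $|I|\leq d$, then $x\sim y$.
\end{definition}

This is the number of type $V$ variables needed in a complete system of typical separating invariants, in the sense of Domokos \cite{d}. With $n=\dim(V)$, he proved the bound $2n$ for all groups and $n+1$ for reductive groups. Domokos and Szab\'o \cite[Theorem 6.1]{ds} extended the bound $n+1$ to all groups. The example in \cite{d} attaining it is a torus of rank $n-1$, so the group grows with the module. Here we determine the true order of magnitude for each individual algebraic group.

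\begin{definition}
For a linear algebraic group $G$ over an algebraically closed field, let $\sigma_G(n)$ be the maximum of $\sigma(G,W,V)$ over all rational $G$--modules $W,V$ with $\dim(V)\leq n$. Let $\sigma^{\irr}_G(n)$ be the same maximum with $V$ irreducible and $W$ still arbitrary.
\end{definition}

We write $G^\circ$ for the identity component and $R_u(G)$ for the unipotent radical. The notation $a(n)\asymp b(n)$ means that for large $n$ the ratio lies between two positive constants depending only on $G$.

\begin{theorem}\label{thm:main}
Let $G$ be a linear algebraic group over an algebraically closed field of characteristic $p\geq 0$.
\begin{itemize}
\item[(i)] If $V$ is irreducible and $\ell=\log_2(2\dim V)$, then for every $W$
\[\sigma(G,W,V)\leq [G:G^\circ]\,(\dim G+1)\,\ell\,(8+\log_2\ell).\]
\item[(ii)] If $p=0$ or $G^\circ$ is solvable, then $\sigma_G^{\irr}$ is bounded. In all other cases $\sigma_G^{\irr}(n)\asymp\log n\log\log n$.
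\item[(iii)] If $G^\circ$ is a torus, or if $p=0$ and $\dim R_u(G)\leq 1$, then $\sigma_G$ is bounded. In all other cases $\sigma_G(n)\asymp n$.
\end{itemize}
The lower bounds in (ii) and (iii) hold already with $W=0$.
\end{theorem}

In Section~\ref{sec:general} we refine the bound $n+1$ for arbitrary groups and fields. In Section~\ref{sec:reductive} we reduce the problem for reductive groups to a question on stabilizers, and settle the bounded cases of Theorem~\ref{thm:main}. Part (i) is proved in Section~\ref{sec:irreducible}. The lower bounds are proved in Section~\ref{sec:positive} for $p>0$ and in Section~\ref{sec:zero} for $p=0$. Related work is discussed in Section~\ref{sec:conclude}.

\section{A bound for arbitrary groups}\label{sec:general}

Reductive groups are allowed to be disconnected. We use the following standard facts about a module $X$ of a reductive group $H$ over an algebraically closed field, see \cite[Chapter 3]{n}. The algebra $k[X]^H$ is finitely generated, and disjoint closed $H$--stable sets are separated by an invariant equal to $0$ on one and $1$ on the other. Every algebra homomorphism $k[X]^H\to k$ is evaluation at a point. Each class of $\sim$ contains exactly one closed orbit, which lies in the closure of every orbit of the class.

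\begin{lemma}\label{lemma:orbit}
If $Hx$ is closed, $x\sim y$ and $\dim Hy\leq\dim Hx$, then $y\in Hx$.
\end{lemma}

\begin{proof}
We have $Hx\subseteq\overline{Hy}$, and $\overline{Hy}\setminus Hy$ has smaller dimension than $Hy$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $G$ and $k$ be arbitrary, and put $A=\End_G(V)$. Suppose that every finite family in $V/V^G$ has a subfamily with at most $b$ members generating the same $A$--submodule. Then $\sigma(G,W,V)\leq b+1$. In particular,
\[\sigma(G,W,V)\leq 1+{\mathrm{length}}_A(V/V^G).\]
\end{theorem}

\begin{proof}
Let $x=(w,v_1,\ldots,v_m)$ and $y$ be separated by an invariant $f$, and suppose that $x_J\sim y_J$ whenever $|J|\leq b+1$. For some $I$ with $|I|\leq b$ we have relations
\begin{equation}\label{eq:relations}
v_j=c_j+\sum_{i\in I}a_{ji}v_i\qquad(j\notin I),
\end{equation}
where $c_j\in V^G$ and $a_{ji}\in A$. There are similar data $I',c_j',a_{ji}'$ for $y$. Taking invariants commutes with field extension, so from now on we may assume that $k$ is algebraically closed.

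Put $H=\GL(W)\times\GL(V)$. The tuple $z$ formed by $f$ and all the $c_j$, $a_{ji}$, $c_j'$, $a_{ji}'$ is a $G$--fixed point of an $H$--module $Z$, namely the direct sum of the space of polynomials of degree at most $\deg f$ and of copies of $V$ and $\End(V)$. We let $Z\oplus W$ play the role of $W$. Choose points $\xi\in\overline{H(z,x)}$ and $\eta\in\overline{H(z,y)}$ with closed $H$--orbits. These orbits are different, because evaluation of a polynomial at a point is an $H$--invariant. By symmetry we may assume that $\dim H\eta\leq\dim H\xi$.

With $c_j$ and $a_{ji}$ read as components of a point of $Z$, the equations (\ref{eq:relations}) define a closed $H$--stable subvariety $\Gamma$ containing $\xi$. For $J\supseteq I$ the projection to $Z\oplus W\oplus V^J$ is a closed embedding of $\Gamma$, so $H\xi_J$ is closed and has dimension $\dim H\xi$. An $H$--invariant becomes a $G$--invariant when $z$ is substituted, hence no $H$--invariant separates $\xi_J$ and $\eta_J$ if $|J|\leq b+1$. Lemma~\ref{lemma:orbit} gives $\eta_J\in H\xi_J$ for $J=I\cup\{j\}$ and for $J=I$. The first shows that $\eta\in\Gamma$, and then the second shows that $\eta\in H\xi$. This is a contradiction.
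\end{proof}

\begin{corollary}\label{cor:vector}
For a rational module $V$ of the vector group $G={\mathbb G}_a^r$ in characteristic zero we have $\sigma(G,W,V)\leq\frac{r}{r+1}\dim(V)+1$.
\end{corollary}

\begin{proof}
A basis of the Lie algebra acts by commuting nilpotent operators $e_1,\ldots,e_r$. They generate a local subalgebra $R\subseteq A$, with maximal ideal $\mathfrak m$. Let $v_1,\ldots,v_b$ represent an irredundant generating system of an $R$--submodule $M/V^G$. By Nakayama's Lemma they are linearly independent modulo ${\mathfrak m}M+V^G$. So $\dim{\mathfrak m}M\leq\dim(V)-b$, and $v\mapsto(e_1v,\ldots,e_rv)$ embeds their span into $({\mathfrak m}M)^r$. Thus $b\leq r(\dim(V)-b)$, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Reductive groups}\label{sec:reductive}

From now on $k$ is algebraically closed of characteristic $p\geq 0$, the group $G$ is linear algebraic, and all modules are rational.

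\begin{lemma}\label{lemma:support}
Let $G$ be reductive, let $X=X_0\oplus\cdots\oplus X_l$ be a sum of $G$--modules, and let $\xi\in X$ have closed orbit and non-zero component in $X_0$. Then there is a multihomogeneous invariant $f$ with $f(\xi)\neq 0$ that has positive degree on $X_0$ and on at most $\dim G$ further summands.
\end{lemma}

\begin{proof}
Let $C\subseteq{\mathbb R}_{\geq 0}^{l+1}$ be the cone spanned by the multidegrees of the multihomogeneous invariants not vanishing at $\xi$. It is polyhedral, since $k[X]^G$ is finitely generated. Some invariant vanishes on $X_1\oplus\cdots\oplus X_l$ but not at $\xi$. Therefore $C$ has an extremal ray spanned by the multidegree $d=(d_0,\ldots,d_l)$ of an invariant $f$ with $f(\xi)\neq0$ and $d_0>0$.

Send a multihomogeneous invariant $f'$ to $f'(\xi)$ if its multidegree lies on this ray, and to $0$ otherwise. As the ray is a face of $C$, this defines an algebra homomorphism $k[X]^G\to k$. It is evaluation at a point $\zeta$ with closed orbit. Let $T=(k^\times)^{l+1}$ act by scaling the summands, and let $T'$ be the identity component of the kernel of the character $d$. For $t\in T'$ the point $t\zeta$ has closed orbit and $t\zeta\sim\zeta$. Hence $T'\zeta\subseteq G\zeta$, and $\dim T\zeta\leq\dim G+1$. But $\dim T\zeta$ is the number of non-zero components of $\zeta$. Since $f(\zeta)\neq 0$, the degree of $f$ is positive only on the corresponding summands.
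\end{proof}

\begin{proposition}\label{prop:closed}
Let $G$ be reductive and let $x\in W\oplus V^m$ have closed orbit. There is an $I$ with $|I|\leq 2\dim G$ such that for all $J\supseteq I$ the orbit $Gx_J$ is closed and $\dim Gx_J=\dim Gx$.
\end{proposition}

\begin{proof}
If the stabilizer of some $x_J$ has larger dimension than that of $x$, then its identity component moves some $v_j$, and adding $j$ to $J$ lowers the dimension. So there is an $I_0$ with $|I_0|\leq\dim G$ and $\dim Gx_{I_0}=\dim Gx$.

The points of $W\oplus V^{I_0}$ whose orbit has dimension less than $\dim Gx$ form a closed $G$--stable set $Z$. A finite dimensional $G$--stable space of generators of its ideal yields an equivariant morphism $c$ from $W\oplus V^{I_0}$ to a $G$--module $X_0$ with $c^{-1}(0)=Z$. The point $(c(x_{I_0}),x)$ has closed orbit in $X_0\oplus W\oplus V\oplus\cdots\oplus V$. Take $f$ as in Lemma~\ref{lemma:support}, and let $I$ consist of $I_0$ and the indices of the type $V$ variables occurring in $f$.

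Substituting $c$ into $f$ we get an invariant on $W\oplus V^I$. It is non-zero at $x_I$, and vanishes at all points projecting into $Z$. Hence for $J\supseteq I$ no point of $\overline{Gx_J}$ projects into $Z$. Every orbit in $\overline{Gx_J}$ therefore has dimension at least $\dim Gx\geq\dim Gx_J$, and the claim follows.
\end{proof}

The {\it Helly dimension} $\kappa(G)$ is the least $d\geq 1$ such that a finite family of closed cosets in $G$ has a common element whenever all its subfamilies of size at most $d$ do. It is finite if and only if $p=0$ or $G^\circ$ is a torus \cite[Theorem 3.1, Proposition 3.2]{ds}. For the remaining groups we use the {\it height} $h(G,V)$. This is the least $h$ such that every finite family of vectors in $V$ has a subfamily with at most $h$ members and the same pointwise stabilizer in $G$.

\begin{theorem}\label{thm:reductive}
If $G$ is reductive, then
\[\sigma(G,W,V)\leq 2\dim G+\min\{\kappa(G),\,h(G,V)+1\}.\]
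\end{theorem}

\begin{proof}
Write $d$ for the minimum, and suppose that $x_J\sim y_J$ whenever $|J|\leq 2\dim G+d$. Replacing $x$ and $y$ by points in their orbit closures, we may assume that both orbits are closed, and by symmetry that $\dim Gy\leq\dim Gx$. Take $I$ as in Proposition~\ref{prop:closed}. By Lemma~\ref{lemma:orbit},
\[C_J=\{g\in G\mid gx_{I\cup J}=y_{I\cup J}\}\]
is non-empty for $|J|\leq d$. If $d=\kappa(G)$, then the cosets $C_{\{j\}}$ have a common element, so $y\in Gx$. If $d=h(G,V)+1$, choose $J$ with $|J|<d$ such that every group element fixing the $v_i$ $(i\in J)$ fixes all type $V$ components $v_j$ of $x$. For $g\in C_J$ and $g_j\in C_{J\cup\{j\}}$ the element $g^{-1}g_j$ fixes $v_j$. Hence $gx=y$.
\end{proof}

\begin{lemma}\label{lemma:kernel}
If a closed normal subgroup $N$ of $G$ acts trivially on $V$, then $\sigma(G,W,V)\leq\max_{W'}\sigma(G/N,W',V)$, where $W'$ ranges over the $G/N$--modules.
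\end{lemma}

\begin{proof}
An invariant $f$ separating $x$ and $y$ lies in $E\otimes k[V^m]$ for some finite dimensional $G$--submodule $E$ of $k[W]^N$. Put $W'=E^*$. Evaluation gives an equivariant morphism $W\oplus V^m\to W'\oplus V^m$, and $f$ is the pullback of an invariant. So the images of $x$ and $y$ are separated by an invariant in at most $\sigma(G/N,W',V)$ variables of type $V$, and we pull this invariant back.
\end{proof}

\begin{corollary}\label{cor:bounded}
The functions $\sigma_G^{\irr}$ and $\sigma_G$ are bounded in the cases listed in Theorem~\ref{thm:main} (ii) and (iii), respectively.
\end{corollary}

\begin{proof}
The group $R_u(G)$ acts trivially on irreducible modules. So Theorem~\ref{thm:reductive}, Lemma~\ref{lemma:kernel} and the finiteness of $\kappa$ cover everything except $\sigma_G$ for $p=0$ and $\dim R_u(G)=1$.

In that case $G={\mathbb G}_a\rtimes L$, where the reductive group $L$ acts on ${\mathbb G}_a$ by a character $\chi$. Let $P=k^2$ have basis $\eps_1,\eps_2$, and let $l\in L$ act on $P$ by ${\mathrm{diag}}(\chi(l),1)$ and on $\SL_2$ by conjugation with this matrix. Identifying ${\mathbb G}_a$ with the upper unitriangular group embeds $G$ into the reductive group $\widehat G=\SL_2\rtimes L$, and $P$ is a $\widehat G$--module.

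Every $G$--module $M$ extends to $\widehat G$. Indeed, let $e$ span the Lie algebra of ${\mathbb G}_a$, and choose an $L$--stable complement $M_j$ of $\ker e^j+e(\ker e^{j+2})$ in $\ker e^{j+1}$. As in the proof of the Jordan normal form, $M=\bigoplus_j\bigoplus_{i=0}^je^iM_j$ and $e^j$ is injective on $M_j$. Thus $e^iv\mapsto v\otimes e^i(\eps_2^j)$, for $v\in M_j$, is a $G$--isomorphism onto the $\widehat G$--module $\bigoplus_jM_j\otimes S^j(P)$.

In $P'=P\otimes\chi^{-1}$ the vector $\eps_1$ has stabilizer $G$ and orbit $P'\setminus\{0\}$. A $G$--invariant $f$ on a $\widehat G$--module $X$ gives the $\widehat G$--invariant $(g\eps_1,x)\mapsto f(g^{-1}x)$ on $(P'\setminus\{0\})\times X$. It extends to $P'\oplus X$, since the complement has codimension two. So the $G$--invariants are exactly the specializations at $\eps_1$ of the $\widehat G$--invariants, and
\[\sigma(G,W,V)\leq\sigma(\widehat G,P'\oplus W,V)\leq 2\dim\widehat G+\kappa(\widehat G).\]
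\end{proof}

\section{Irreducible modules}\label{sec:irreducible}

In positive characteristic the number of components of a stabilizer in $G$ is not bounded in terms of $\dim(V)$. We get around this by letting the factors in Steinberg's tensor product decomposition move independently.

\begin{lemma}\label{lemma:height}
\begin{itemize}
\item[(i)] If the image of $G$ in $\GL(V)$ is contained in the image of a group $Y$, then $h(G,V)\leq h(Y,V)$.
\item[(ii)] $h(G,V_1\oplus V_2)\leq h(G,V_1)+h(G,V_2)$.
\item[(iii)] $h(G,V)\leq h(G^\circ,V)+\log_2[G:G^\circ]$.
\item[(iv)] If the pointwise stabilizer of every finite family in $V$ has at most $c$ components, then $h(G,V)\leq\dim G+\log_2c$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate. For (iii) start with a subfamily having the right stabilizer in $G^\circ$. For (iv) start with at most $\dim G$ vectors whose stabilizer has the right dimension. The stabilizer of the whole family then has index at most $[G:G^\circ]$, respectively $c$, in that of the subfamily. Each further vector that diminishes the stabilizer at least halves this index.
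\end{proof}

The degree of a closed subset of an affine space is the sum of the degrees of its irreducible components. We need three forms of the B\'ezout inequality, see \cite{he} and \cite[Proposition 2.3]{hs}. First, $\deg(Y\times Y')\leq\deg(Y)\deg(Y')$. Second, a set defined by $c$ equations of degree at most $D$ has degree at most $D^c$. Third, a set cut out from $Y$ by any number of such equations has degree at most $\deg(Y)D^{\dim Y}$.

An irreducible module of a simply connected semisimple group is {\it restricted} if its highest weight $\mu$ satisfies $\langle\mu,\alpha^\vee\rangle<p$ for all simple roots $\alpha$; for $p=0$ there is no condition. By Steinberg's Theorem \cite[II.3.17]{j}, for $p>0$ the irreducible modules are exactly the tensor products of restricted ones twisted by distinct powers of the Frobenius map. We write $u_\alpha(t)$ for the root elements of the group and $e_\alpha,f_\alpha$ for the Chevalley generators of its Lie algebra.

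\begin{lemma}\label{lemma:degree}
Let $L$ be a restricted irreducible module of dimension $d\geq 2$ of a simply connected semisimple group $S$, and let $Y$ be the image of $S$ in $\End(L)$. Then $\deg\overline Y\leq d^{5\dim Y}$.
\end{lemma}

\begin{proof}
Discarding the simple factors that act trivially, we may assume that $c=\dim S=\dim Y\leq d^2$. Let $v^+$ be a highest weight vector, of weight $\mu$. If $\alpha$ is a simple root and $a=\langle\mu,\alpha^\vee\rangle$, then
\[e_\alpha^jf_\alpha^jv^+=j!\,a(a-1)\cdots(a-j+1)v^+\neq 0\qquad(0\leq j\leq a),\]
so $a<d$. Every positive coroot is a sum of at most $c$ simple coroots, and every weight $\nu$ of $L$ lies in the convex hull of the Weyl group orbit of $\mu$. Hence $|\langle\nu,\alpha^\vee\rangle|\leq d^3$ for all roots $\alpha$. The coefficient of $t^j$ in $u_\alpha(t)$ shifts weights by $j\alpha$, so the matrix entries of $u_\alpha(t)$ have degree at most $d^3$.

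Some product of $c$ root subgroups is dense in $S$. Indeed, the closure of a product of root subgroups is irreducible, and unless it is $S$, a suitable further factor raises its dimension. So there is a dominant polynomial map $k^c\to\overline Y$ of degree at most $d^5$. Now $c$ general affine hyperplanes meet $\overline Y$ in $\deg\overline Y$ points, all in the image of this map. The preimage of these points has at least $\deg\overline Y$ components, and it is defined by $c$ equations of degree at most $d^5$.
\end{proof}

\begin{proposition}\label{prop:height}
Let $G$ be connected reductive of dimension $\gamma$, let $V$ be irreducible of dimension $n$, and put $\ell=\log_2(2n)$. Then $h(G,V)\leq\gamma\ell(6+\log_2\ell)$.
\end{proposition}

\begin{proof}
We may assume that $\gamma\geq 1$. The centre of $G$ acts by scalars, so $V$ is irreducible for the simply connected cover $S$ of the derived group. Write $V$ as a tensor product of Frobenius twists of restricted modules $L_1,\ldots,L_N$ of dimension at least $2$ (if $p=0$, then $N\leq1$ and there is no twist). We have $\prod\dim L_i=n$, hence $N+1\leq\ell$.

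Let $Y_i$ be the image of $S$ in $\GL(L_i)$. The group $Y=k^\times\times Y_1\times\cdots\times Y_N$ acts on the space $V=L_1\otimes\cdots\otimes L_N$, and its image contains that of $G$. Its dimension is at most $\gamma\ell$. By Lemma~\ref{lemma:degree} its closure in $k\oplus\bigoplus\End(L_i)$ has degree at most $n^{5\gamma}$. Fixing a vector of $V$ is expressed by equations of degree at most $N+1$. So every pointwise stabilizer in $Y$ has at most $n^{5\gamma}\ell^{\gamma\ell}$ components. Apply Lemma~\ref{lemma:height} (i) and (iv).
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:main} (i).}
By Lemma~\ref{lemma:kernel} we may assume that $G$ is reductive. Put $s=[G:G^\circ]$ and $\gamma=\dim G$. By Clifford's Theorem $V$ is a direct sum of at most $s$ irreducible $G^\circ$--modules. Theorem~\ref{thm:reductive}, Lemma~\ref{lemma:height} and Proposition~\ref{prop:height} give
\[\sigma(G,W,V)\leq 2\gamma+1+\log_2s+s\gamma\ell(6+\log_2\ell)\leq s(\gamma+1)\ell(8+\log_2\ell),\]
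as required. \hfill$\square$

\section{Positive characteristic}\label{sec:positive}

In this section $p>0$, the group $G^\circ$ is not a torus, $s=[G:G^\circ]$, and $\mf$ is the algebraic closure of $\mf_p$ in $k$. Call a pair $x,y\in V^m$ {\it critical} if $x\not\sim y$ but $x_I\sim y_I$ for all proper subsets $I$. Such a pair shows that $\sigma(G,0,V)\geq m$.

Let $M$ be the natural module of $H=\SL_d(k)$, with basis $\eps_1,\ldots,\eps_d$. Write $M^{[a]}$ for its twist obtained by raising matrix entries to the power $p^a$.

\begin{lemma}\label{lemma:rho}
For some $d$ there is a homomorphism $G^\circ\to H$ whose image contains, for every $t\in\mf$, a matrix $u(t)\in\SL_d(\mf)$ with
\[u(t)\eps_1=\eps_1,\qquad u(t)\eps_2=\eps_2+t\eps_1.\]
If $G^\circ$ is not solvable, we can also arrange that the image is semisimple, and that a tensor product of twists of $M$ and $M^*$ is irreducible for $G^\circ$ whenever the exponents $a$ differ pairwise by at least a fixed constant.
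\end{lemma}

\begin{proof}
If $G^\circ$ is not solvable, let $M$ be a non-trivial irreducible module of the quotient of $G^\circ$ by its radical. The semisimple group and the module are defined and split over $\mf_p$. Take a non-trivial restricted factor in the Steinberg decomposition of $M$, with highest weight vector $v^+$. For a suitable simple root $\alpha$ we have $u_\alpha(t)f_\alpha v^+=f_\alpha v^++ctv^+$ with $c\in\mf_p^\times$. Tensor $v^+$ and $f_\alpha v^+$ with highest weight vectors of the other factors to get $\eps_1$ and $\eps_2$, and complete them to a basis over $\mf_p$. Then $u_\alpha(t)\eps_2=\eps_2+ct^{p^a}\eps_1$ for some $a$, and $t\mapsto ct^{p^a}$ permutes $\mf$. The irreducibility statement follows from Steinberg's Theorem.

If $G^\circ$ is solvable, its irreducible modules are one-dimensional, and a faithful module is not semisimple. So there is a non-split extension of two characters. The image of $G^\circ$ in this representation is connected, triangular and not diagonalizable, hence contains all upper unitriangular matrices. Add the inverse of the determinant as a third diagonal entry.
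\end{proof}

Call a vector $v$ of an $H$--module {\it stable} if $\lim_{z\to 0}\lambda(z)v$ exists for no non-trivial one-parameter subgroup $\lambda$ of $H$. By the Hilbert--Mumford Criterion \cite[Theorem 1.4]{ke}, a stable vector has closed orbit under every connected reductive subgroup of $H$. A vector in a direct sum is stable if one of its components is.

\begin{lemma}\label{lemma:stable}
Let $X$ be an $H$--module and $E$ a finite subset of $\SL_d(\mf)$. There are arbitrarily large $b$ such that the identity matrix $\iota\in D={\mathrm{Hom}}(M^{[b]},M^{[2b]})$ is stable and fixed by $E$, and $\iota\otimes x$ is stable for all non-zero $x\in X$.
\end{lemma}

\begin{proof}
The set $E$ fixes $\iota$ if its matrix entries lie in $\mf_{p^b}$. Let $\lambda$ be non-trivial, and let $\omega$ be the largest absolute value of its weights on $M$. These weights have sum zero, so one of them is at most $-\omega/d$. The weights on $X$ are at most $c\omega$, where $c\geq0$ depends only on $X$. With respect to bases of weight vectors in $M^{[b]}$ and $M^{[2b]}$, the invertible map $\iota$ has a non-zero entry in each row. So $\iota$ has a non-zero component of weight at most $(p^b-p^{2b}/d)\omega$. If $p^{2b}/d>p^b+c$, then both $\iota$ and $\iota\otimes x$ have a non-zero component of negative weight.
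\end{proof}

Next we construct some building blocks. Let $q=p^e$ and let $\mathcal P$ be a finite set. Choose distinct primes $l_P$ and elements $\theta_P\in\mf_{q^{l_P}}\setminus\mf_q$ for $P\in{\mathcal P}$, and put $\delta_P=\theta_P^q-\theta_P\neq0$. Let $B\subseteq{\mathcal P}$. By the Chinese Remainder Theorem there are arbitrarily large $a$ that are congruent modulo $l_P$ to $1$ for $P\in B$ and to $0$ for $P\notin B$. Take also an $a'$ divisible by all the $l_P$. In $M_B=M^{[ea]}\otimes M^{[ea']}$ put
\[1_B=\eps_1\otimes\eps_1,\qquad\xi_B=\eps_2\otimes\eps_1-\eps_1\otimes\eps_2.\]
For $t=\sum_Pt_P\theta_P$ with $t_P\in\mf_q$ we have $t^{q^a}-t^{q^{a'}}=\sum_{P\in B}t_P\delta_P$, and therefore
\begin{equation}\label{eq:shift}
u(t)1_B=1_B,\qquad u(t)\xi_B=\xi_B+\Big(\sum_{P\in B}t_P\delta_P\Big)1_B.
\end{equation}

\begin{theorem}\label{thm:loglog}
Suppose that $G^\circ$ is not solvable. For every $q=p^e$ there is an irreducible $G$--module $V$ with $\dim(V)\leq sd^{4q^2+2}$ and $\sigma(G,0,V)>eq^2$.
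\end{theorem}

\begin{proof}
Take for $\mathcal P$ the affine plane $\mf_q^2$. Let $B$ range over the $q^2$ one-element subsets and the $q^2$ non-vertical lines, and put $X=\bigotimes_BM_B$, with all exponents far apart. Identify the span of the tensor products of the vectors $1_B,\xi_B$ with the space of polynomials of degree at most one in each of the variables $\xi_B$. For $t=\sum t_P\theta_P$ the matrix $u(t)$ acts on this space by the translation (\ref{eq:shift}).

If $L$ is a non-vertical line through $P$, then $u(t)$ sends the linear form
\[\eta_{P,L}=\delta_P^{-1}\Big(\xi_L-\sum_{Q\in L\setminus\{P\}}\xi_{\{Q\}}\Big)\]
to $\eta_{P,L}+t_P$. Fix $q-1$ non-vertical lines through $P$. They meet only in $P$, so the corresponding forms involve disjoint sets of variables. Hence for every additive map $\varphi:\mf_q\to\mf_p$ the polynomial
\[v_{P,\varphi}=\sum_{c\in\mf_q}\varphi(c)\prod_L(\eta_{P,L}+c)\]
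lies in $X$, the product being taken over these lines. The sum $\sum_cc^j$ is $0$ for $0\leq j<q-1$ and $-1$ for $j=q-1$. Thus $\sum_c\prod_L(\eta_{P,L}+c)=-1$, and
\[u(t)v_{P,\varphi}=\sum_c\varphi(c-t_P)\prod_L(\eta_{P,L}+c)=v_{P,\varphi}+\varphi(t_P).\]

Let $\beta$ run over a basis of $\mf_q$ over $\mf_p$, and $\varphi$ over the dual basis. With $m=eq^2$, number the matrices $u(\beta\theta_P)$ as $g_1,\ldots,g_m$ and the vectors $v_{P,\varphi}$ correspondingly as $v_1,\ldots,v_m$. Then $g_jv_j=v_j+1$ and $g_jv_i=v_i$ for $i\neq j$. Put
\[x=\Big(v_1,\ldots,v_m,\sum_iv_i\Big),\qquad y=\Big(v_1,\ldots,v_m,1+\sum_iv_i\Big).\]
These tuples agree outside the last component, and $g_jx$ agrees with $y$ outside the $j$th component.

Apply Lemma~\ref{lemma:stable} to $X^{m+1}$ and $E=\{g_1,\ldots,g_m\}$, with $b$ so large that $V_0=D\otimes X$ is irreducible for $G^\circ$. Let $V$ be an irreducible quotient of the $G$--module induced from $V_0$. It contains $V_0$ as a $G^\circ$--submodule, and $\dim(V)\leq sd^{4q^2+2}$. Corresponding proper projections of $\iota\otimes x$ and $\iota\otimes y$ lie in the same orbit. The points themselves have closed $G^\circ$--orbits, hence closed $G$--orbits, in $V^{m+1}$. These orbits differ, because the last component is the sum of the others on the first orbit but not on the second. As $G$ acts on $V$ through the reductive group $G/R_u(G)$, the pair is critical.
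\end{proof}

For large $n$ choose the largest $q=p^e$ with $sd^{4q^2+2}\leq n$. Then $q^2\asymp\log n$ and $e\asymp\log\log n$. Together with part (i) and Corollary~\ref{cor:bounded}, this proves Theorem~\ref{thm:main} (ii).

\begin{theorem}\label{thm:linearp}
For every $m\geq2$ there is a $G$--module $V$ with $\dim(V)\leq s(2d^2+md^4)$ and $\sigma(G,0,V)\geq m$.
\end{theorem}

\begin{proof}
Take $q=p$ and ${\mathcal P}=\{1,\ldots,m\}$, with indices read modulo $m$. Write $M_j=M_{\{j\}}$, $1_j=1_{\{j\}}$, $\eta_j=\delta_j^{-1}\xi_{\{j\}}$ and $g_j=u(\theta_j)$. By Lemma~\ref{lemma:stable} there is a stable $\iota\in D$ fixed by all the $g_j$. In
\[V_0=D\oplus M\oplus{\textstyle\bigwedge^2}M\oplus\bigoplus_j(M_j\otimes M_{j+1})\]
put $o_j=1_j\otimes1_{j+1}$ and
\[v_j=\iota+\eps_1+\eps_1\wedge\eps_2+(\eta_j\otimes1_{j+1}-1_j\otimes\eta_{j+1}).\]
The points $x=(v_1,\ldots,v_m)$ and $y=(v_1,\ldots,v_{m-1},v_m+o_m)$ are stable.

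An element of $H$ fixing $\iota$, $\eps_1$ and $\eps_1\wedge\eps_2$ adds a multiple of $\eps_1$ to $\eps_2$. So it sends each $\eta_j$ to some $\eta_j+c_j1_j$, and $v_j$ to $v_j+(c_j-c_{j+1})o_j$. These differences have sum zero, whence $y\notin Hx$. On the other hand, $x$ agrees with $y$ outside the $m$th component. For $j<m$ the product $g_{j+1}\cdots g_m$ has $c_1=\cdots=c_j=0$ and $c_{j+1}=\cdots=c_m=1$, so it sends $x$ to a tuple agreeing with $y$ outside the $j$th component.

Let $V$ be the $G$--module induced from $V_0$. Coset representatives identify $V$ with $V_0^s$ in such a way that $G$ acts through the reductive group $H^s\rtimes S_s$. The orbits of $x$ and $y$ under this group are the unions of the $s$ copies of $Hx$ and of $Hy$. They are closed and disjoint, so the pair is critical for $G$.
\end{proof}

\section{Characteristic zero}\label{sec:zero}

In this section $p=0$ and $U=R_u(G)$ has dimension at least two. A nilpotent Lie algebra is generated by any complement of its derived algebra, so $U/[U,U]\cong k^r$ with $r\geq2$. A Levi decomposition of $G$ gives a homomorphism to the affine group $\Aff=k^r\rtimes\GL_r$ whose image contains the group $N$ of translations. Therefore the next result gives $\sigma(G,0,V)\geq m$. Together with Theorem~\ref{thm:general}, Corollary~\ref{cor:bounded} and Theorem~\ref{thm:linearp}, it completes the proof of Theorem~\ref{thm:main} (iii).

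\begin{theorem}\label{thm:linear0}
There is a $D$, depending only on $r$, with the following property. For every $m\geq 2$ there are an $\Aff$--module $V$ of dimension $mD^4$ and points $x,y\in V^m$ that are separated by an $\Aff$--invariant, whereas no $N$--invariant separates $x_I$ and $y_I$ for a proper subset $I$.
\end{theorem}

The module $V$ will be defined over $\mathbb Q$. The pairs $(x,y)$ in question then form a locally closed set defined over $\mathbb Q$, and such a set has a $k$--point if it has a complex point. So we may assume that $k=\mc$.

An $\Aff$--module is a $\GL_r$--module $M$ with commuting nilpotent operators $e_1,\ldots,e_r$, such that the linear map $\mc^r\to\End(M)$ given by them is equivariant. Call $M$ {\it balanced} if it has a Hermitian inner product, invariant under the unitary group ${\mathrm U}(r)$, for which
\[\Lambda=\sum_{i=1}^r[e_i,e_i^*]\]
differs by a scalar from the action of the identity matrix of ${\mathfrak{gl}}_r$. In that case $[\Lambda,e_i]=e_i$ and $[\Lambda,e_i^*]=-e_i^*$.

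We use the following theorem of King \cite[Proposition 6.5]{ki}. Let $Q=(Q_v,\varphi_a)$ be a complex representation of a quiver, and let $\theta_v$ be rational numbers. Suppose that $\sum\theta_v\dim Q_v=0$, and that $\sum\theta_v\dim Q'_v>0$ for all proper non-zero subrepresentations $Q'$. Then the $Q_v$ have Hermitian inner products such that for every vertex $v$
\begin{equation}\label{eq:king}
\sum_{a\text{ into }v}\varphi_a\varphi_a^*-\sum_{a\text{ out of }v}\varphi_a^*\varphi_a=\theta_v\cdot{\mathrm{id}}.
\end{equation}

\begin{lemma}\label{lemma:family}
There are infinitely many pairwise non-isomorphic balanced $\Aff$--modules defined over $\mathbb Q$ that are all isomorphic as $\GL_r$--modules.
\end{lemma}

\begin{proof}
The polynomial functions on the unit sphere of $\mc^r$, with the $L^2$ inner product, are the orthogonal sum of the spaces ${\mathcal H}_{a,b}$ of harmonic polynomials of bidegree $(a,b)$ in $z,\bar z$; see \cite[Chapter 12]{ru}. These are pairwise non-isomorphic irreducible modules of ${\mathrm U}(r)$, hence of $\GL_r$; we take the action for which the $z_i$ span the natural module. They are defined over $\mathbb Q$, and
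\[\dim{\mathcal H}_{a,b}=\frac{a+b+r-1}{r-1}\binom{a+r-2}{r-2}\binom{b+r-2}{r-2}.\]
Multiplication by $z_i$ is the sum of maps $z_i':{\mathcal H}_{a,b}\to{\mathcal H}_{a+1,b}$ and $z_i'':{\mathcal H}_{a,b}\to{\mathcal H}_{a,b-1}$. For $b\geq1$ neither $z_1'$ nor $z_2''$ kills $z_1^a\bar z_2^b$, since $z_1^{a+1}\bar z_2^b$ is harmonic and $\langle z_2z_1^a\bar z_2^b,z_1^a\bar z_2^{b-1}\rangle>0$. Comparing components in $[z_i,z_j]=0$ we get
\begin{equation}\label{eq:commute}
[z_i',z_j']=[z_i'',z_j'']=[z_i',z_j'']+[z_i'',z_j']=0.
\end{equation}

For $t\in{\mathbb Q}\setminus\{0,1\}$ consider the commutative diagram $Q$:
\[\begin{array}{ccccc}
\mc&\xrightarrow{\ 1\ }&\mc&&\\[2pt]
\uparrow{\scriptstyle 1}&&\uparrow{\scriptstyle(1\ 1)}&&\\[2pt]
\mc&\xrightarrow{\binom10}&\mc^2&\xrightarrow{(t\ 1)}&\mc\\[2pt]
&&\uparrow{\scriptstyle\binom01}&&\uparrow{\scriptstyle 1}\\[2pt]
&&\mc&\xrightarrow{\ 1\ }&\mc
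\end{array}\]
Place it in the grid ${\mathbb Z}^2$ with $\mc^2$ at the origin and zero spaces elsewhere. Write $\alpha$ for the horizontal maps and $\beta$ for the vertical maps. Fix a large integer $c$. For $v=(i,j)$ put $|v|=i+j$, ${\mathcal H}_v={\mathcal H}_{c+i,c-j}$ and $d_v=\dim{\mathcal H}_v$. Define
\[M_t=\bigoplus_v{\mathcal H}_v\otimes Q_v,\qquad e_i=z_i'\otimes\alpha+z_i''\otimes\beta.\]
The $e_i$ commute by (\ref{eq:commute}) and $\alpha\beta=\beta\alpha$, so $M_t$ is an $\Aff$--module. By Schur's Lemma an isomorphism $M_t\cong M_{t'}$ induces an isomorphism of the diagrams. This forces $t=t'$, because $t$ is the product of the scalars along the two straight paths through the centre, divided by the product along the two bent ones.

Every proper non-zero subrepresentation of $Q$ has larger dimension in degree $|v|=1$ than in degree $|v|=-1$. Indeed, the two sources generate $Q$. Each source generates both sinks, as $t\neq0$. Finally, every non-zero subrepresentation contains a sink, as $t\neq1$. Put $\theta_v=d_v(|v|-\mu)$, where $\mu$ is determined by $\sum\theta_v\dim Q_v=0$. As $c\to\infty$, we have $d_v/d_{(0,0)}\to1$, so $\mu\to0$ and $\theta_v/d_{(0,0)}\to|v|$. Hence for a large $c$, independent of $t$, the hypothesis of King's theorem holds.

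For an arrow $a$ from $v$ to $v'$ let $z_i^a:{\mathcal H}_v\to{\mathcal H}_{v'}$ be the corresponding component of $z_i$, and put $c_a=\sum_i{\mathrm{tr}}((z_i^a)^*z_i^a)>0$. By Schur's Lemma $\sum_i(z_i^a)^*z_i^a=c_a/d_v$ and $\sum_iz_i^a(z_i^a)^*=c_a/d_{v'}$. Multiplying each map $\varphi_a$ of $Q$ by $\sqrt{c_a}$ does not change the subrepresentations. So we can choose inner products on the $Q_v$ for which the maps $\sqrt{c_a}\varphi_a$ satisfy (\ref{eq:king}). With the resulting inner product on $M_t$, the operator $\Lambda$ commutes with ${\mathrm U}(r)$, hence preserves each ${\mathcal H}_v\otimes Q_v$. It acts there by
\[\frac1{d_v}\Big(\sum_{a\text{ into }v}c_a\varphi_a\varphi_a^*-\sum_{a\text{ out of }v}c_a\varphi_a^*\varphi_a\Big)=|v|-\mu.\]
The identity matrix of ${\mathfrak{gl}}_r$ acts on ${\mathcal H}_v$ by $|v|$, so $M_t$ is balanced.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:linear0}.}
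Let $D$ be the common dimension of the modules in Lemma~\ref{lemma:family}. Take a finite set $\mathcal T$ of them, and let $\mathfrak k$ be the complex Lie algebra generated by the operators $e_i,e_i^*$ on their orthogonal sum. It is closed under adjoints, hence reductive. Its generators are commutators with $\Lambda\in\mathfrak k$, so it is semisimple. It is normalized by ${\mathrm U}(r)$, hence by ${\mathfrak{sl}}_r$.

The members of $\mathcal T$ are pairwise non-isomorphic modules of the semisimple Lie algebra ${\mathfrak k}\rtimes{\mathfrak{sl}}_r$. Indeed, an isomorphism would commute with the $e_i$, with ${\mathfrak{sl}}_r$ and with $\Lambda$, hence with $\Aff$, since $\mu$ does not depend on $t$. Every simple ideal of $\mathfrak k$ acts faithfully on a member of $\mathcal T$, so has dimension at most $D^2$. There are finitely many semisimple Lie algebras of bounded dimension, and each has finitely many modules of dimension $D$. Consequently, if $\mathcal T$ is large enough, then $\mathfrak k$ has $m$ distinct simple ideals ${\mathfrak s}_1,\ldots,{\mathfrak s}_m$.

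Let $K\subseteq\prod_{M\in\mathcal T}\GL(M)$ be the connected group with Lie algebra $\mathfrak k$, and fix a Cartan subalgebra containing the semisimple element $\Lambda$. Choose a coroot in ${\mathfrak s}_j$, and an $M_j\in\mathcal T$ on which it acts by a non-zero operator $u_j$. Then $[\Lambda,u_j]=0$ and ${\mathrm{tr}}(u_j^2)>0$. If $g_j\in K$ represents the reflection belonging to this coroot, then conjugation by $g_j$ sends $u_j$ to $-u_j$ and fixes $u_i$ for $i\neq j$.

Reading indices modulo $m$, put
\[V=\bigoplus_{j=1}^m\End(M_j)\otimes\End(M_{j+1}),\qquad v_j=u_j\otimes u_{j+1},\]
and $x=(v_1,\ldots,v_m)$, $y=(v_1,\ldots,v_{m-1},-v_m)$. Define a multilinear $\Aff$--invariant on $V^m$ by taking the $j$th summand of the $j$th variable and contracting the two copies of $\End(M_j)$ by the trace form, for every $j$. Its values at $x$ and $y$ are $\pm\prod_j{\mathrm{tr}}(u_j^2)$, so it separates them.

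Let $I$ be a proper subset. The tuple $x$ agrees with $y$ outside the $m$th component, and for $j<m$ the tuple $g_{j+1}\cdots g_mx$ agrees with $y$ outside the $j$th component. So $y_I\in Kx_I$. Let $f$ be a homogeneous $N$--invariant on $V^I$, and decompose it into eigenvectors of $\Lambda$. Each component is killed by all the $e_i$, because $[\Lambda,e_i]=e_i$. The components with non-zero eigenvalue vanish at $x_I$ and $y_I$, because $\Lambda$ kills these points.

It remains to consider the component $f_0$ with eigenvalue zero. Give the polynomials of degree $\deg f$ an inner product invariant under the unitary groups of the members of $\mathcal T$. Then $e_i^*$ acts as the adjoint of $e_i$, and
\[0=\langle\Lambda f_0,f_0\rangle=\sum_i\|e_i^*f_0\|^2.\]
So $f_0$ is $K$--invariant, and $f(x_I)=f_0(x_I)=f_0(y_I)=f(y_I)$. \hfill$\square$

\section{Concluding remarks}\label{sec:conclude}

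Bounds independent of $V$ first appeared in \cite{d}, for finite groups and for irreducible $\SL_2(\mc)$--modules. In \cite{ds} they were traced to the finiteness of $\kappa(G)$ and of a number $\delta(G)$ concerning closed orbits in products, and the latter was shown to be finite for tori, $\SL_2(\mc)$ and $\GL_2(\mc)$. Theorem~\ref{thm:reductive} follows this scheme. Proposition~\ref{prop:closed} supplies the required finiteness in every characteristic, with no attempt at the best constant. The height enters in the same way as the intersection independent subgroups of \cite{d}. For the use of degree estimates to bound chains of stabilizers, compare Gill and Liebeck \cite{gl}.

Theorem~\ref{thm:general} combines the argument of \cite{d} for reductive groups with a form of the transfer principle \cite{gr}, which is also the method of \cite[Theorem 6.1]{ds}. The passage to $\widehat G$ in Corollary~\ref{cor:bounded} is an equivariant version of Seshadri's proof of Weitzenb\"ock's Theorem \cite{se}. In Theorem~\ref{thm:loglog} each $t_P$ is recovered from many disjoint sets of variables. This is the defining property of the PIR codes of Fazeli, Vardy and Yaakobi \cite{fvy}, who construct such codes from Steiner systems. The modules of Lemma~\ref{lemma:family} are modelled on the quiver description of homogeneous bundles on projective space, see \cite{or}. The fact that invariants of a small solvable group can be invariant under a large semisimple group is the phenomenon of epimorphic subgroups, studied by Bien and Borel \cite{bb}.

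We have not determined the optimal constants in Theorem~\ref{thm:main}. In part (iii) they do depend on the group. For ${\mathbb G}_a^r$ in characteristic zero we have $\sigma_G(n)\leq\frac r{r+1}n+1$ by Corollary~\ref{cor:vector}. In contrast, an epimorphic subgroup of the kind found in \cite{bb} gives a single group with $\sigma_G(n)\geq n$ for all $n$.

{\bf Example.} Let $p=0$, and let $G={\mathbb G}_a^2\rtimes k^\times$, where $k^\times$ acts with weights $2$ and $4$. Let its Lie algebra act on $V=k^n$ by $e,e^2,h$, where $e,h,f$ is a principal ${\mathfrak{sl}}_2$--triple. An invariant on $V^m$ is killed by $e$ and $h$, hence by $f$. The powers of $e$ generate ${\mathfrak{sl}}_n$ as an ${\mathfrak{sl}}_2$--module, and $[[e^2,f],e^j]=4je^{j+1}$. So $G$ has the same invariants as $\SL_n$. These are constant for $m<n$ and include the determinant for $m=n$, whence $\sigma(G,0,V)\geq n$.

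\end{document}
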